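\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\pa}{\partial}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\ovr}{\overline}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{One level surface parallel to the boundary:\\ symmetry for degenerate functionals and rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a Lipschitz minimizer of
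$$\int_\Om[f(|Dv|)-v]\,dx$$
that vanishes on the boundary of a bounded domain $\Om$. We show that $\Om$ is a ball if $u$ is constant on one regular surface parallel to $\pa\Om$. The convex function $p\mapsto f(|p|)$ need only be differentiable, strictly convex where it is positive, and of class $C^2$ on some dense open set. Differentiability is necessary: every corner of $f$ at a positive slope produces a counterexample.

If $f$ has a continuous positive second derivative where $f>0$, we obtain symmetry with no regularity assumption on the parallel surface.
\end{abstract}

\section{Introduction}

Let $\Om\subset\RR^N$, $N\ge2$, be a bounded domain and put $d(x)=\dist(x,\RR^N\setminus\Om)$. The sets $\Ga_\de=\{d=\de\}$ are the surfaces parallel to $\pa\Om$. We study the problem
\begin{equation}\label{pb}
\min\Big\{\int_\Om[f(|Dv|)-v]\,dx:\ v\in W^{1,\infty}_0(\Om)\Big\},
\end{equation}
where $W^{1,\infty}_0(\Om)$ consists of the Lipschitz functions on $\RR^N$ that vanish outside $\Om$.

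Crasta \cite{Cr} proved that a smooth domain is a ball if this functional has a minimizer that is constant on \emph{every} $\Ga_\de$ (see also \cite{CrF}). His assumptions on $f$ are convexity and
\begin{itemize}
\item[(h1)] the function $F(p)=f(|p|)$ is differentiable on $\RR^N$.
\end{itemize}
Ciraolo, Magnanini and Sakaguchi \cite[Theorem 1.1]{CMS1}, building on \cite{MS}, found that \emph{one} surface is enough under three further assumptions:
\begin{itemize}
\item $f$ is superlinear, vanishes on an interval $[0,\si]$, and is of class $C^{2,\al}$ with $f''>0$ on $(\si,\infty)$;
\item $\Ga_\de$ bounds a $C^1$ domain that satisfies the interior sphere condition;
\item the minimizer is of class $C^1$ near $\Ga_\de$.
\end{itemize}
Related symmetry and stability results are in \cite{Sh,CMS2}.

Our aim is to see how much of this is needed. Besides (h1), we assume:
\begin{itemize}
\item[(h2)] $f:[0,\infty)\to[0,\infty)$ is convex and, for some $\si\ge0$, it vanishes on $[0,\si]$, is strictly convex on $[\si,\infty)$, and is of class $C^2$ on a dense open subset of $(\si,\infty)$.
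\end{itemize}
No growth is prescribed, and $f''$ may vanish, blow up or fail to exist on a Cantor set of slopes. We write $B_\de$ for the open ball of radius $\de$ centered at the origin.

\begin{theorem}\label{main}
Let $f$ satisfy (h1)-(h2) and let $\Om=G+B_\de$ be a bounded domain, with $G$ open and $\de>0$. Suppose that a solution $u$ of \eqref{pb} satisfies
\begin{equation}\label{over}
u=c\quad\mbox{on }\ \Ga=\pa G
\end{equation}
for some constant $c$. Then $\Om$ is a ball in each of the following cases:
\begin{itemize}
\item[(i)] $f\in C^2(\si,\infty)$ and $f''>0$ on $(\si,\infty)$;
\item[(ii)] $G=\{d>\de\}$, $\pa\Om$ is of class $C^1$, and $\Om$ satisfies the interior sphere condition with a radius $\de'>\de$.
\end{itemize}
\end{theorem}

The identity $\Om=G+B_\de$ holds in the setting of \cite{CMS1} (see Section 2.2 there). Hence case (i) contains \cite[Theorem 1.1]{CMS1}, without its growth condition and its smoothness assumptions on $u$ and $G$. Case (ii) applies to every $C^2$ domain when $\de$ is small, and in this case (h1) is sharp.

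\begin{theorem}\label{sharp}
Let $f$ satisfy (h2) and fail to be differentiable at some $s_*>0$. Then there is an ellipsoid, not a ball, in which \eqref{pb} has a solution that equals $s_*d$ near the boundary.
\end{theorem}

Thus, among the functions $f$ that satisfy (h2) and $f'(0)=0$, one regular parallel level surface forces symmetry \emph{if and only if} $f$ is differentiable. We fall short of Crasta's whole class: functions $f$ that are affine and increasing on some interval, or nowhere $C^2$ on some interval, are not covered. Nor do we know whether (h1)-(h2) suffice for an arbitrary $G$.

The proof in \cite{CMS1} moves a hyperplane, as in \cite{Se}, and applies the strong comparison principle or Hopf's lemma at a point of $\Ga$. In our setting the equation may degenerate at that point. The continuity theorem of Colombo and Figalli \cite{CF} does not exclude this. Even for the $p$-Laplacian, strong comparison across critical points seems to be known only for $p>3/2$ \cite{DaS,Le}.

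We use instead all the hyperplanes that miss a ball, as in the $\rho$-reflection property of Feldman and Kim \cite{FK}; the heart of \cite{BMS} is a related notion. For the smallest such ball, the freedom to tilt the hyperplane lets us attach a \emph{slope} to every contact between $u$ and its reflection. If the equation is elliptic at that slope, then $u$ is radial in a ball. Otherwise the slope is locally constant on the contact set. This forces $u$ to be affine along rays, which we exclude by means of (h1) and \eqref{over}. We borrow Savin's flatness theorem \cite{Sa,CF}, the use of slightly nonconvex functions of the gradient from \cite{DeS,Mo}, and the sup-convolutions and doubling of variables of viscosity theory \cite{CIL}.

Section \ref{s2} collects preliminary facts. Slopes are introduced in Section \ref{s3}, and the degenerate ones are studied in Section \ref{s4}. The two theorems are proved in Section \ref{s5}.

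\section{Comparison results and reflections}\label{s2}

Until Subsection \ref{ss53}, we suppose that the assumptions of Theorem \ref{main} hold and that \emph{$\Om$ is not a ball}. We pass to subsequences without comment.

\subsection{Comparison results}

We call $s>\si$ \emph{regular} if $f$ is $C^2$ near $s$ and $f''(s)>0$. By (h2), the regular values are dense in $(\si,\infty)$. With $A=DF$, the minimizer is a weak solution of
\begin{equation}\label{EL}
-\diver A(Du)=1\quad\mbox{in }\Om.
\end{equation}
Beyond a regular value larger than $\|Du\|_\infty$, we replace $f$ by its second order Taylor polynomial. This affects neither \eqref{EL} nor our assumptions. We extend $f'$ to $\RR$ as an odd function. Subsolutions and supersolutions of \eqref{EL} are always weak and Lipschitz.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] If a subsolution $v$ and a supersolution $w$ satisfy $v\le w$ on the boundary of a bounded open set, then $v\le w$ inside.
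\item[(ii)] Suprema and uniform limits of equi-Lipschitz subsolutions are subsolutions. The same holds for infima and limits of supersolutions. Moreover, $u$ is a subsolution in $\RR^N$.
\item[(iii)] For $|t|\le b/2\le1$, let $v_+(t)$ be the maximum of a subsolution on concentric spheres of radius $b-t$. Let $v_-(t)$ be the minimum, on concentric spheres of radius $b+t$, of a supersolution in the balls that they bound. Put $\tau_\pm=f'(-v_\pm')$. Then, in the sense of distributions,
\begin{equation}\label{flux}
\tau_+'\le C/b,\qquad \tau_-'\ge-C/b,\qquad \tau_-\ge b/(2N),
\end{equation}
where $C$ depends on $N$, $f$ and the Lipschitz constants.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Testing with $(v-w)^+$ gives $(A(Dv)-A(Dw))\cdot(Dv-Dw)=0$ a.e.\ in $\{v>w\}$. There, either $Dv=Dw$ or $A(Dv)=A(Dw)=0$. The inequality for $w$ then yields $\int(v-w)^+\le0$.

(ii) These facts are standard for continuous monotone operators, by truncation and Minty's argument. The latter also allows the constant right-hand side and the field $A$ to vary along the sequence.

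(iii) Let $r$ be the radius. By (ii), the two envelopes are a radial subsolution and a radial supersolution. Hence $r^{N-1}\tau_++r^N/N$ and $r^{N-1}\tau_--r^N/N$ are nondecreasing in $r$, and the latter vanishes at $r=0$.
\end{proof}

The solution of \eqref{EL} in a ball of radius $R$, with zero boundary values, is $\int_{|x|}^R(f')^{-1}(r/N)\,dr$. Put $\de_0=\de$ in case (i) and $\de_0=\min\{\de,\de'-\de\}$ in case (ii). Define $s_0>\si$ by $f'(s_0)=\de_0/(2N)$. By comparison, $u>0$ in $\Om$ and $u>c>0$ in $G$. If $u\ge a$ in a ball $B\subset\Om$ of radius at least $\de_0$, then
\begin{equation}\label{growth}
u\ge a+s_0\min\{\dist(\cdot,\pa B),\de_0/2\}\quad\mbox{in }B.
\end{equation}
Comparing $u-c$ with translates of $u$ in $G$, we also get
\begin{equation}\label{transl}
u(x)-c\le u(y)\quad\mbox{if }x\in G\mbox{ and }|x-y|\le\de.
\end{equation}

Given a hyperplane $\pi=\{x\cdot\xi=\lam\}$ with $|\xi|=1$, we set $H=\{x\cdot\xi>\lam\}$. We denote by $x^\pi$ the reflection of $x$ in $\pi$, and we put $u^\pi(x)=u(x^\pi)$.

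\begin{lemma}\label{path}
For $t\ge0$, every component of the open set $\{x\in H:u(x)-u^\pi(x)>t\}$ contains a point $x$ with $x^\pi\notin\Om$.
\end{lemma}

\begin{proof}
Otherwise $u$ and $u^\pi+t$ would be distinct solutions in that component, with the same boundary values.
\end{proof}

\subsection{Hyperplanes tangent to a sphere}

To a pair of points $x\ne y$ we associate
$$\ell=|x-y|,\quad \xi=\frac{x-y}{\ell},\quad \lam=\lam(x,y)=\frac{|x|^2-|y|^2}{2\ell},$$
$$r=|x-\lam\xi|,\quad n=\frac{x-\lam\xi}{r},\quad \bar n=\frac{y-\lam\xi}{r}.$$
Thus $y$ is the reflection of $x$ in $\{z\cdot\xi=\lam\}$. On bounded sets,
\begin{equation}\label{dlam}
D_x\lam=\frac r\ell\,n,\qquad D_y\lam=-\frac r\ell\,\bar n,\qquad|D^2\lam|\le\frac C{\ell^2}.
\end{equation}

Let $\rho\ge0$ be the least number such that $x\in\Om$ and $\lam(x,y)>\rho$ imply $y\in\Om$. Then
\begin{equation}\label{mirror}
u(x)\le u(y)\quad\mbox{and}\quad d(x)\le d(y)\qquad\mbox{if }\lam(x,y)\ge\rho.
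\end{equation}
The first inequality follows by comparison in $\Om\cap H$. For the second, let $z\notin\Om$ be nearest to $y$. Either $z\in\ovr H$ and $|x-z|\le|y-z|$, or $z^\pi\notin\Om$ and $|x-z^\pi|=|y-z|$. The case $\lam=\rho$ follows by continuity. If $\rho$ were zero, $u$ would be radially nonincreasing and $\Om$ a ball. Hence $\rho>0$.

Moving $x$ in the direction $\xi$, or in the direction $n$, we deduce from \eqref{dlam} and \eqref{mirror} that
\begin{equation}\label{defect}
u(x)-u(y)\le2L(\rho-\lam)^+,\qquad u(x)-u(y)\le C(\rho-\lam)^+\ell.
\end{equation}
Here $L\ge1$ is a Lipschitz constant of $u$, and $C$ is uniform as long as $r$ stays away from zero. The same bounds hold for $d$.

In the rest of the paper, $\pi=\{x\cdot\xi=\rho\}$ is a hyperplane tangent to $\pa B_\rho$, and $O=\rho\xi$ is its point of tangency.

\begin{lemma}\label{ballO}
Suppose that $u>a$ in an open ball with center in $\ovr H$, and that $O$ lies in the closure of this ball. Then $u(O)>a$.
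\end{lemma}

\begin{proof}
We may assume that the center is $O+Re$, where $R$ is the radius, $|e|=1$ and $e\cdot\xi\ge0$. For small $t>0$, the point $x=O+t\xi+t^2e/R$ lies in the ball, and $\lam(x,O)=\rho+t/2+O(t^2)$. Now apply \eqref{mirror}.
\end{proof}

For $|x|>\rho$, let $\mathcal C(x)$ be the set of $p$ such that $p\cdot e\le0$ for all unit vectors $e$ with $e\cdot x\ge\rho$. It is the circular cone with axis $-x$ and half-angle $\arcsin(\rho/|x|)$. Let $F_k(p)=f_k(|p|)$ be a radial mollification of $F$ at scale $1/k$, plus $|p|^2/k$.

\begin{lemma}\label{approx}
There are smooth solutions $u_k$ of $-\diver DF_k(Du_k)=1$, defined on open sets that exhaust $\Om$, with the following properties. They converge to $u$ locally uniformly, and $Du_k(x)\in\mathcal C(x)$ for $|x|>\rho$. After increasing $L$, we have $|Du_k|\le L$ on any given compact set for large $k$. The same holds for solutions $\hat u_k$ with right-hand side $1-1/k$.
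\end{lemma}

\begin{proof}
Solve the equation in $\{d>\eta\}$ with zero boundary values. This set satisfies a uniform exterior sphere condition. Radial barriers and comparison with translates give a Lipschitz bound independent of $k$. As $k\to\infty$, the solutions tend to a solution of \eqref{EL} that lies between $u-L\eta$ and $u$. By \eqref{mirror} for $d$ and comparison, they satisfy \eqref{mirror} too, and this gives the cone condition. Now let $\eta=\eta_k\to0$ slowly.

For a fixed large $M$, the functions $(|Du_k|-M)^+$ are subsolutions of linear equations that are elliptic uniformly in $k$. Local boundedness and Caccioppoli's inequality bound $|Du_k(x)|$ by $C(1+t^{-1}\mathrm{osc}_{B(x,t)}u_k)$ for small $t$. This gives the gradient bound.
\end{proof}

\begin{lemma}\label{flat}
If $u$ is differentiable at $x\in\Om$ and $|Du(x)|$ is regular, then $u\in C^{1,\gamma}$ near $x$ for some $\gamma>0$.
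\end{lemma}

\begin{proof}
We use Savin's theorem \cite{Sa}, in the form given in \cite[Section 3]{CF} (see also \cite[Proposition 3.3]{Mo}). Let $a(p)\ge0$ be a continuous matrix field, uniformly elliptic near $p_0$. Let $v\in C^2(B_1)$ solve $\tr(a(Dv)D^2v)=g$, and suppose that $v-p_0\cdot x$ and $g$ are small enough in $L^\infty$. Then $v$ is bounded in $C^{1,\gamma}(B_{1/2})$. The constants depend only on $N$ and on the ellipticity and modulus of continuity of $a$ near $p_0$. We apply this to a fixed rescaling of $u_k$ about $x$, and let $k\to\infty$.
\end{proof}

\section{The slope of a contact}\label{s3}

\subsection{Definition and first properties}

Given a pair $(x,y)$, put $b=\ep_0r\ell$, where $\ep_0>0$ is a small constant; in particular $6b\le\de_0$. For $|t|\le b/2$ consider the closed balls
$$B_+(t)=\ovr B(x+bn,b-t),\qquad B_-(t)=\ovr B(y-b\bar n,b+t).$$
The pair $(x+tn,y+t\bar n)$ has the same $\lam$ as $(x,y)$. Taylor's formula at this pair and \eqref{dlam} give, for small $\ep_0$,
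\begin{equation}\label{balls}
\lam(x',y')\ge\lam(x,y)\quad\mbox{for }x'\in B_+(t),\ y'\in B_-(t).
\end{equation}
Moreover, the numbers $r$ and $\ell$ of $(x',y')$ differ from those of $(x,y)$ by factors close to one. Define
$$v_+(t)=\max_{\pa B_+(t)}u,\qquad v_-(t)=\min_{\pa B_-(t)}u,\qquad S_\ep(x,y)=\frac{v_+(-\ep\ell)-v_+(0)}{\ep\ell}.$$
The function $S_\ep$ is continuous. Every $x\in\ovr\Om$ lies in a ball $\ovr B(g,\de)$ with $g\in\ovr G$. Applying \eqref{growth} on the ray from $x$ through $g$, we get
\begin{equation}\label{low}
v_+(-t)\ge s_0t\quad\mbox{for }x\in\ovr\Om,\ 0\le t\le b/2.
\end{equation}

We call $(x_j,y_j)$ a \emph{contact sequence} if, for some positive $\ep_j\to0$,
\begin{equation}\label{contact}
x_j\in\ovr\Om,\qquad|\lam(x_j,y_j)-\rho|\le\ep_j^2,\qquad u(x_j)\ge u(y_j)-\ep_j^2\ell_j,
\end{equation}
and if $\xi_j\to\xi$, $x_j\to x\ne O=\rho\xi$ and $S_{\ep_j}(x_j,y_j)\to s$. We call $\xi$ its \emph{direction}, $x$ its \emph{limit} and $s$ its \emph{slope}, and we put $n=(x-O)/|x-O|$. Note that $x\in\ovr H$ and $u(x)=u(x^\pi)$.

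A number $\De_j\ge0$ is a \emph{defect} of the pair $(x_j,y_j)$ if $u(x_j)\ge u(y_j)-\De_j$ and $u(x')\le u(y')+\De_j$ for all the pairs in \eqref{balls}. By \eqref{defect}, $C\ep_j^2\ell_j$ is always a defect. The numbers $v_\pm(0)$ differ from $u(x_j)$ by at most $2\De_j$.

\begin{lemma}\label{slope}
Consider a contact sequence with $h_j=\min\{\ell_j,u(x_j)\}>0$ and with defects $\De_j=o(h_j)$. Then $\tau_\pm=f'(-v_\pm')\to f'(s)$ uniformly on $[-t_j,t_j']$, whenever $0\le t_j=o(\ell_j)$ and $0\le t_j'=o(h_j)$.
\end{lemma}

\begin{proof}
We may assume $t_j\ge\ep_j\ell_j$. We have $B_-(t)\subset\Om$ for $t\le h_j/(2L)$, so that \eqref{flux} applies. Fix $\eta>0$ and points $t,t'\in[-t_j,t_j']$.

Suppose that $\tau_-(t)<\tau_+(t')-\eta$. By \eqref{flux}, $\tau_-<\tau_+-\eta/2$ on $[-\ka\ell_j,-t_j]$, for some $\ka>0$ independent of $j$. Since $f'$ is continuous, $(v_--v_+)'\ge\eta'$ there, with $\eta'>0$ independent of $j$. Hence
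$$-\De_j\le(v_--v_+)(-\ka\ell_j)\le\De_j+2Lt_j-\eta'(\ka\ell_j-t_j),$$
which is false for large $j$. The inequality $\tau_-(t)>\tau_+(t')+\eta$ is excluded in the same way, by using the interval $[t_j',\ka h_j]$.

Thus all the values of $\tau_\pm$ on $[-t_j,t_j']$ differ by $o(1)$. It remains to note that $S_{\ep_j}$ is a mean value of $-v_+'$.
\end{proof}

The lemma always applies when the limit lies in $\Om$. In that case a slope larger than $\si$ does not depend on the choice of $\ep_j$.

In case (ii), let $\nu$ be the outer unit normal to $\pa\Om$. Every $g\in\Ga=\Ga_\de$ has a unique nearest point $z\in\pa\Om$, and $g=z-\de\nu(z)$. We put $\nu(g)=\nu(z)$. The set $G$ contains a ball of radius $\de'-\de$ that touches $\Ga$ at $g$ with outer normal $\nu(g)$.

\begin{lemma}\label{normal}
Consider a contact sequence with limit $x$ and slope $s$.
\begin{itemize}
\item[(a)] If $u(x_j)=o(\ell_j)$, then $s\ge s_0$ and $x-\de n\in\ovr G$.
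\item[(b)] In case (ii), if $x_j\in\Ga$, then $s\ge s_0$ and $n=\nu(x)$.
\item[(c)] If $x\in\Om\cap H$, then $s>\si$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $u(x_j)=o(\ep_j\ell_j)$, then $s\ge s_0$ by \eqref{low}. Otherwise Lemma \ref{slope} applies, and we use \eqref{low} at points $t_j$ with $u(x_j)\ll t_j\ll\ell_j$.

Let $x_j\in\ovr B(g_j,\de)$ with $g_j\in\ovr G$ and $g_j\to g$; then $|g-x|=\de$. Suppose that $(g-x)/\de\ne-n$, and let $e$ be the unit bisector of $n$ and $(g-x)/\de$. The point $x_j+2b_j(e\cdot n_j)e$ lies on $\pa B_+(0)$, and it lies in $B(g_j,\de)$ at a depth of order $\ell_j$ at least. By \eqref{growth}, this contradicts $v_+(0)=o(\ell_j)$.

(b) Repeat this argument for $u-c$ and the interior balls of $G$.

(c) Here $b_j$ stays away from zero. Use Lemma \ref{slope} and the last inequality in \eqref{flux}.
\end{proof}

\subsection{Regular slopes}

\begin{lemma}\label{regular}
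Consider a contact sequence with limit $x$ and regular slope $s$. If $x\in\Om$, then $u\in C^{1,\gamma}$ near $x$ and $Du(x)=-sn$. If $x\in\pa\Om$, then $s\ge s_0$ and $x-\de n\in\ovr G$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}(a), we may assume that $u(x_j)/\ell_j$ stays away from zero. Then Lemma \ref{slope} applies, with $h_j$ comparable to $\ell_j$. Put $p_0=-sn$.

\emph{Case 1: $x\in H$.} Then $x\in\Om$. By Lemma \ref{slope}, the function $v_+$ of the pair $(x,x^\pi)$ has derivative $-s$ at $0$. So every blow-up $U$ of $u$ at $x$ satisfies $\diver A(DU)=0$, $U(0)=0$ and $U(X)\le p_0\cdot X$. Since $s$ is regular, Hopf's barrier
$$p_0\cdot X-\eta\big(e^{-K|X-X_0|^2}-e^{-KR^2}\big)$$
is a strict classical supersolution in $\{R/2<|X-X_0|<R\}$, for large $K$ and small $\eta$. The usual proof of the strong maximum principle gives $U=p_0\cdot X$. Thus $u$ is differentiable at $x$, and Lemma \ref{flat} applies.

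\emph{Case 2: $x\in\pi$.} Then $|x|>\rho$ and $p_0\in\pa\mathcal C(x)$. With $t_j=\ep_j\ell_j$, Lemma \ref{slope} gives
$$u(x_j+a)\le u(x_j)+p_0\cdot a+o(t_j)\quad\mbox{for }|a|\le t_j.$$
We maximize $u_k(x_j+a)-p_0\cdot a-\eta_j|a|^2/t_j$ in this ball, where $\eta_j\to0$ slowly and $k=k_j$ is as large as we please. This yields points $z_j\in B(x_j,t_j)$ with $Du_{k}(z_j)\to p_0$.

Write $\mathcal C(x)=\{\phi\le0\}$, where $\phi(p)=|p'|-\beta p_N$ in suitable coordinates. The Hessian of $\phi+\phi^2$ at $p_0$ is nonnegative, and its kernel is $\RR p_0$. Let
$$\chi(p)=\phi(p)+\phi(p)^2-\ka|p-p_0|^2,\qquad a=D^2F_k(Du_k),\qquad M=D^2u_k.$$
The differentiated equation gives $\diver(aD[\chi(Du_k)])=\tr(aM\,D^2\chi\,M)$. Where $Du_k$ is near $p_0$, the Hessian of $\phi+\phi^2$ controls all the entries of $M$ but one, and the equation $\tr(aM)=-1$ controls the last one. So we can fix small $\ka,\varsigma>0$ such that this trace is at least $-C$ wherever $|Du_k-p_0|<\varsigma$.

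Let $w_k=\min\{-\chi(Du_k),\ka\varsigma^2/2\}$ on this set, and $w_k=\ka\varsigma^2/2$ elsewhere. By the cone condition, on neighborhoods shrinking to $x$ we have
$$w_k\ge\ka\min\{|Du_k-p_0|^2,\varsigma^2/2\}-o(1).$$
There $w_k$ is a supersolution of a uniformly elliptic equation in divergence form with bounded right-hand side, and $w_k(z_j)\to0$.

Now rescale about $x_j$ by factors $R_j\to0$ with $t_j=o(R_j)$. Take a connected open set that contains the origin and whose compact subsets eventually lie in the rescaled copies of $\Om$. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $Du_k\to p_0$ locally in measure on this set. Hence the corresponding blow-up of $u$ is affine there, with gradient $p_0$.

If $x\in\Om$, any sequence of scales can be treated in this way, by taking $j$ so large that $t_j+|x_j-x|$ is negligible. So $u$ is differentiable at $x$, and Lemma \ref{flat} applies.

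If $x\in\pa\Om$, take $R_j=d(x_j)$, and $g$ as in the proof of Lemma \ref{normal}. The blow-up of $u$ is affine on $B_1\cup\{X\cdot(g-x)>0\}$. By \eqref{growth}, it is at least $s_0X\cdot(g-x)/\de$ on the half-space. Hence $g-x=-\de n$ and $s\ge s_0$.
\end{proof}

\begin{proposition}\label{radial}
If a contact sequence has limit $x\in\Om$ and regular slope, then $u$ is radial in a ball $B(O,R)\subset\Om$ with $R>|x-O|$.
\end{proposition}

\begin{proof}
We first show that $u=u^\pi$ near $x$.

Let $x\in H$, and let $B$ be a small ball centered at $x$. Suppose that $u\not\equiv u^\pi$ on $\pa B$. Choose a smooth $\varphi\ge0$, not zero on $\pa B$, with $u+\varphi\le u^\pi$ there. Let $\tilde F\in C^2$ have a bounded and uniformly positive Hessian, and agree with $F$ near $Du(\ovr B)$. Let $v_\eta$ solve the equation for $\tilde F$ in $B$, with boundary values $u+\eta\varphi$. By the global $C^{1,\gamma'}$ estimate of \cite{Li}, $v_\eta\to u$ in $C^1(\ovr B)$ as $\eta\to0$. So $v_\eta$ solves \eqref{EL} for small $\eta$, and $v_\eta\le u^\pi$. The linear strong maximum principle gives $u(x)<v_\eta(x)$, contrary to $u(x)=u^\pi(x)$.

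Let $x\in\pi$. In a half-ball at $x$, the function $w=u^\pi-u\ge0$ solves a linear elliptic equation in divergence form with continuous coefficients. Since $Du(x)\cdot\xi=0$, the coefficient matrix at $x$ has $\xi$ as an eigenvector, and $w(x+t\xi)=O(t^{1+\gamma})$. Suppose that $w\not\equiv0$. By Harnack's inequality, the limits of $w(x+tX)/w(x+t\xi)$ as $t\to0$ are positive solutions $W$, in a half-space, of the equation with frozen coefficients. By the Poisson representation, $W(2\xi)\le2W(\xi)$. Hence $w(x+2t\xi)\le(2+o(1))\,w(x+t\xi)$, which contradicts $w(x+t\xi)=O(t^{1+\gamma})$.

Next, let $x'\in H$ be near $x$. By \eqref{mirror}, $x'$ maximizes $u$ on the set $\{\lam(\cdot,(x')^\pi)\ge\rho\}$. By \eqref{dlam}, $Du(x')$ is parallel to $x'-O$. So $u$ is radial about $O$ near $x$.

Consider the closed hemisphere $\ovr H\cap\pa B(O,|x-O|)$. Let $Z$ be the set of its points near which $u=u^\pi$ is radial, with the same value and radial derivative as at $x$. This set is relatively open. It is also closed. Indeed, any point of $\ovr Z$ is a limit of points $x_i\in Z\cap H$. For the pair $(x_i,x_i^\pi)$ we have $v_\pm(t)=u(x_i+tn_i)$ for small $t$. By Lemma \ref{slope}, these pairs form a contact sequence with the same regular slope, and the argument above applies to it.

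So $u$ is radial and positive near the whole sphere. By \eqref{mirror}, it is positive inside as well. By uniqueness, $u$ is radial in a slightly larger ball.
\end{proof}

\section{Contacts with a degenerate slope}\label{s4}

\subsection{Contact along a segment}

The next lemma replaces the second derivative test at a touching point. Its proof averages the equation along a segment, so that $f''$ never appears. We write points as $(t,\zeta)\in\RR\times\RR^{N-1}$.

\begin{lemma}\label{segment}
Let $I$ be an open interval, and let $v,w$ be Lipschitz solutions of \eqref{EL} near $I\times\{0\}$ with $v(t,0)=w(t,0)=h(t)$. Let $\gamma(t,\zeta',\zeta)$ be smooth and equal to $\frac12q_t(\zeta',\zeta)$ up to third order terms in $(\zeta',\zeta)$, where $q_t$ is a quadratic form. Suppose that, for small $t'-t$, $\zeta'$ and $\zeta$,
$$v(t',\zeta')\le w(t,\zeta)\quad\mbox{whenever}\quad t'-t\ge\gamma(t,\zeta',\zeta).$$
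Then, for every $t_0\in I$:
\begin{itemize}
\item[(a)] the form $\zeta\mapsto q_{t_0}(\zeta,\zeta)$ has nonnegative trace;
\item[(b)] if $h$ is affine and $q_{t_0}=\ka(|\zeta|^2-|\zeta'|^2)+O(|\zeta-\zeta'|^2)$, then $(N-1)\,\ka\,f'(-h')=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $h$ is nonincreasing, and $v(t,\zeta)\le h(t-C|\zeta|^2)$, $w(t,\zeta)\ge h(t+C|\zeta|^2)$. So, near $t_0$, $h$ is the maximum of $v$ on one family of small concentric spheres and the minimum of $w$ on another. By \eqref{flux}, $\tau=f'(-h')$ is Lipschitz and positive near $t_0$. Hence $s=-h'>\si$ is continuous.

For large $K$, and with $a$ ranging in a small ball, set
$$\ovr v(t,\zeta)=\max_a\,[v(t,\zeta+a)-K|a|^2],\qquad\underline w(t,\zeta)=\min_a\,[w(t,\zeta+a)+K|a|^2].$$
These are a subsolution and a supersolution. The optimal $a$ satisfies $|a|\le2|\zeta|$. Hence both functions equal $h(t)+O(|\zeta|^2)$, and their $\zeta$-gradients are $O(|\zeta|)$. The hypothesis and the Lipschitz continuity of $v$ give, for small $\zeta$ and $\zeta'$,
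\begin{equation}\label{reg}
\ovr v(t+\tfrac12q_t(\zeta',\zeta),\zeta')\le\underline w(t,\zeta)+\tfrac CK(|\zeta|^2+|\zeta'|^2).
\end{equation}

Put $V_\ep(t,\zeta)=\ep^{-2}(\ovr v(t,\ep\zeta)-h(t))$, $P_\ep=D\ovr v(t,\ep\zeta)$ and $P_0=(h',0)$. Write $A=(A_t,A_\zeta)$. For test functions $\varphi\ge0$,
\begin{equation}\label{weak}
\int A_t(P_\ep)\,\varphi_t+\ep^{-1}A_\zeta(P_\ep)\cdot D_\zeta\varphi\le\int\varphi.
\end{equation}
The functions $V_\ep$ and $D_\zeta V_\ep$ are locally bounded; let $V$ be a weak$^*$ limit of $V_\ep$. Take $\varphi=\ep^2(V_\ep+C)\eta^2$, where $\eta$ is a cut-off function. Since $\tau$ is Lipschitz, we obtain
$$\int\eta^2(A(P_\ep)-A(P_0))\cdot(P_\ep-P_0)\le C\ep^2+C\ep\int\eta\,|A_\zeta(P_\ep)|.$$
Let $s'=|P_\ep|$, and let $\vartheta$ be the angle between $P_\ep$ and $P_0$. The scalar product on the left equals
$$(f'(s')-\tau)(s'-s)+(f'(s')s+\tau s')(1-\cos\vartheta),$$
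which is at least $|A_\zeta(P_\ep)|^2/C$. Hence $\ep^{-1}A_\zeta(P_\ep)$ is bounded in $L^2_{\rm loc}$, and $P_\ep\to P_0$ in measure. It follows that $\ep^{-1}A_\zeta(P_\ep)\rightharpoonup(\tau/s)D_\zeta V$.

Choose a smooth $\chi(t)\ge0$, supported near $t_0$, with $\int\chi\tau=1$. Put
$$V_0(\zeta)=\int\chi\,\frac\tau s\,V\,dt,\qquad k=\int\chi\,(1-\tau')\,dt.$$
Then \eqref{weak} gives $-\De V_0\le k$. In the same way $\underline w$ yields a function $W_0$ with $-\De W_0\ge k$. Both are locally Lipschitz and vanish at $0$. By \eqref{reg},
$$V_0(\zeta')-W_0(\zeta)\le\frac12\int\chi\tau\,q_t(\zeta',\zeta)\,dt+\frac CK(|\zeta|^2+|\zeta'|^2).$$
Apply the theorem on sums \cite[Theorem 3.2]{CIL} at $\zeta=\zeta'=0$. Then let $K\to\infty$ and shrink the support of $\chi$ to $t_0$. We obtain symmetric matrices $M_1,M_2$ and a number $k$ such that
$$M_2\zeta\cdot\zeta-M_1\zeta'\cdot\zeta'\le q_{t_0}(\zeta',\zeta),\qquad\tr M_1\le k\le\tr M_2.$$
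(These inequalities keep the matrices bounded during the limit.) If $h$ is affine, then $k=1/\tau$.

Taking $\zeta'=\zeta$ proves (a). In case (b) it gives $M_2\le M_1$, so that $M_1=M_2$ has trace $k$. The terms linear in $\zeta-\zeta'$ then show that $M_1$ is $\ka$ times the identity.
\end{proof}

\subsection{Affine rays}

Let $\al_j\to0$ and $0<\mu_j\le2L\al_j$ be such that
\begin{equation}\label{mu}
u(x)\le u(y)+\mu_j\quad\mbox{if }\lam(x,y)\ge\rho-\al_j.
\end{equation}
Let $\pi_j=\{x\cdot\xi_j=\lam_j\}$ be hyperplanes, with half-spaces $H_j$, such that $\lam_j\ge\rho-\al_j$ and $\lam_j\xi_j\to O$. Choose $\theta_j\to0$ so slowly that $\al_j\le\theta_j^{16}$ and $|\lam_j\xi_j-O|\le\theta_j^4$. Define
$$\bar u_j(x)=\max\{u(Rx)-\theta_j|R|:\ |R|\le\mu_j\theta_j^{-2}\},$$
where $R$ runs over the rotations about $O$, and $|R|$ is a bi-invariant Riemannian distance from the identity. This is a subsolution, and $\bar u_j\ge u$.

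\begin{lemma}\label{blow}
Let $x_j\in H_j$ tend to $x\in\Om\setminus\{O\}$, let $y_j=x_j^{\pi_j}$, and suppose that $\ell_j\ge\mu_j\theta_j^{-8}$. Then
\begin{equation}\label{upper}
\bar u_j(x_j)-u(y_j)\le\min\{\mu_j,C\al_j\ell_j\}+o(\mu_j).
\end{equation}
If $\bar u_j(x_j)\ge u(y_j)$, then \eqref{contact} holds with $\ep_j=\theta_j$. If moreover the slope $s$ exceeds $\si$, then
$$\mu_j^{-1}[\bar u_j(x_j+\mu_jX)-\bar u_j(x_j)]\to-s\,n\cdot X\quad\mbox{locally uniformly.}$$
\end{lemma}

\begin{proof}
Let $X$ be bounded and $|R|\le\mu_j\theta_j^{-2}$. The vector $a=R(x_j+\mu_jX)-x_j$ satisfies
$$|a|\le C\mu_j\theta_j^{-2}\le C\theta_j^6\ell_j,\qquad n_j\cdot a=\mu_j(n\cdot X+o(1)),\qquad|a|^2/\ell_j=o(\mu_j).$$
Hence
\begin{equation}\label{onsphere}
R(x_j+\mu_jX)\in\pa B_+(t)\quad\mbox{with }t=\mu_j(n\cdot X+o(1)).
\end{equation}
Now \eqref{upper} follows from \eqref{balls}, \eqref{defect} and \eqref{mu}. The bound on $|a|$ gives \eqref{contact}.

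If $\bar u_j(x_j)\ge u(y_j)$, then $v_+(0)\le\bar u_j(x_j)+\mu_j$. By \eqref{onsphere}, an optimal rotation at $x_j+\mu_jX$ satisfies $\theta_j|R|\le C\mu_j$. It is thus far from the constraint, and further rotations of size $O(\mu_j)$ change $\bar u_j$ by $o(\mu_j)$. So any limit of the rescaled functions has the form $U(n\cdot X)$.

This limit is a subsolution of the homogeneous equation, that is, $f'(U')$ is nondecreasing. By \eqref{onsphere} and Lemma \ref{slope}, $U(t)\le1-st$ on $\RR$. These two facts force $f'(U')\equiv-f'(s)$, and so $U'\equiv-s$.
\end{proof}

For $\ka>0$ put
$$P_j(\ka)=\{x\in H_j:\ |x-x^{\pi_j}|\ge\mu_j\theta_j^{-8},\ \ \bar u_j(x)-u^{\pi_j}(x)\ge\ka\mu_j\}.$$
An \emph{$s$-segment} is a closed segment, possibly a point, on a ray issuing from $O$, along which $u$ is affine with radial derivative $-s$.

\begin{proposition}\label{ray}
Let $V=\{x:|x-O|>r_0,\ u(x)>\eta\}$ with $r_0,\eta>0$. Suppose that no contact sequence with direction $\xi$ and limit in $\ovr V$ has a regular slope. Let $x_j\in P_j(\ka)\cap\ovr V$, and let $(x_j,x_j^{\pi_j})$ have slope $s>\si$.

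Then, along a subsequence, there are continua $C_j\subset P_j(\ka/2)\cap\ovr V$ that contain $x_j$ and converge, in the Hausdorff distance, to an $s$-segment that meets $\pa V$.
\end{proposition}

\begin{proof}
Let $E_j$ be the component of $P_j(\ka/2)\cap\ovr V$ that contains $x_j$. The continuous functions $S_{\theta_j}(y,y^{\pi_j})$ tend to $s$ uniformly on $E_j$. Otherwise, by connectedness and density, they would take a fixed regular value for infinitely many $j$.

Let $x_*=\lim x_j$, $p(y)=-s(y-O)/|y-O|$ and $p_*=p(x_*)$. Given $K>0$, put
$$W(x,w,p)=K_1\big(F(p)-F(p_*)+|p|^2-|p_*|^2\big)-K\big(|p-p_*|^2+z^2\big),$$
where $z=w-u(x_*)-(x-x_*)\cdot p$. We take $K_1$ so large that, for $x$ and $w$ in the relevant bounded sets, $W-K_1F$ is uniformly convex in $p$, and $K_1>N|W_w|$ for $|p|\le L$. Define
$$\Phi(x,w,y)=\min_p\,[w+(y-x)\cdot p+\mu_jW(x,w,p)],$$
$$\tilde u_j(y)=\max_{|x-y|\le K_2\mu_j}\Phi(x,\bar u_j(x),y).$$
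We have $\Phi\le w-(L+1)|x-y|+C\mu_j$ and $\Phi(y,w,y)\ge w-C\mu_j$. So the maximum is attained in the interior if $K_2$ is large. Also, $\Phi$ is increasing in $w$ for large $j$.

\emph{Step 1: for large $j$, the function $\tilde u_j-u^{\pi_j}$ satisfies the maximum principle on every open subset of $V\cap H_j$.} Suppose not, and replace $u,F$ by $u_k,F_k$ in all the definitions. For large $k$ we find a rotated copy $w=u_k\circ R-\theta_j|R|$ such that $\Phi(x,w(x),y)-u_k^{\pi_j}(y)$ has a local maximum in $(x,y)$.

Let $p$ be the minimizer in $\Phi$ at that point. The first order conditions read $Dw(x)=p=Du_k^{\pi_j}(y)$. Put $\beta_0=1+\mu_jW_w$. The Hessian of $\Phi(x,w(x),y)$, evaluated on a vector $(e,e')$, equals
$$\beta_0\,D^2w\,e\cdot e-\mu_j^{-1}\,W_{pp}^{-1}(e'-\beta_0e)\cdot(e'-\beta_0e).$$
We choose $e'=\beta e$ with $\beta=\beta_0+\mu_jK_1/N>1$, and obtain
$$\beta_0D^2w(x)-\mu_j(K_1/N)^2\,W_{pp}^{-1}\le\beta^2D^2u_k^{\pi_j}(y).$$
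Take the trace against $a=D^2F_k(p)$, and use the equation and $W_{pp}\ge K_1a$. The result is $-\beta\le-\beta^2$, a contradiction.

\emph{Step 2.} By Lemma \ref{blow} and convex duality, uniformly for $y\in E_j$,
$$\frac{\tilde u_j(y)-\bar u_j(y)}{\mu_j}=W(y,u(y),p(y))+o(1)=-K\,\Theta(y)+o(1),$$
where
$$\Theta(y)=|p(y)-p_*|^2+\big(u(y)-u(x_*)-(y-x_*)\cdot p(y)\big)^2.$$
Let $C_j$ be the component of $\{y\in E_j:\tilde u_j-u^{\pi_j}\ge3\ka\mu_j/4\}$ that contains $x_j$. On it we have $\bar u_j-u^{\pi_j}\ge2\ka\mu_j/3$. By \eqref{upper}, we also have $|y-y^{\pi_j}|>\mu_j\theta_j^{-8}$ and $K\Theta\le2$ there. In particular $C_j\cap V$ lies in the interior of $E_j$.

If $C_j$ missed $\pa V$, it would have a neighborhood on whose boundary $\tilde u_j-u^{\pi_j}<3\ka\mu_j/4$. This contradicts Step 1, so $C_j$ meets $\pa V$. Finally, let $K=K_j\to\infty$ slowly. A Hausdorff limit of the $C_j$ is a continuum on which $\Theta=0$, and hence an $s$-segment.
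\end{proof}

\subsection{Two consequences}

\begin{proposition}\label{strict}
For every hyperplane $\pi$ tangent to $\pa B_\rho$ we have $u<u^\pi$ in $\Om\cap H$. Consequently, no contact sequence with limit in $\Om$ has a regular slope.
\end{proposition}

\begin{proof}
The second assertion follows from the first and Proposition \ref{radial}. Suppose that $u(x)=u^\pi(x)$ for some $x\in\Om\cap H$. Let $B(O,R)$ be the largest ball in $\Om$ in which $u$ is radial, with $R=0$ if there is none. Let $\al_j\downarrow0$, $\pi_j=\{z\cdot\xi=\rho-\al_j\}$ and $\mu_j=2L\al_j$.

We may assume that $|x-O|>R$. Indeed, let $R>0$. Since $\Om$ is not a ball, $u>0$ on $\ovr B(O,R')$ for some $R'>R$. The explicit radial solution gives $u-u^{\pi_j}>\ka\al_j$ at $O+R\xi/2$, for some $\ka>0$. By Lemma \ref{path}, the same inequality holds at a point $x_j\in H_j\cap\pa B(O,R')$. By \eqref{defect}, $x_j$ stays away from $\pi_j$, and we replace $x$ by $\lim x_j$.

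Choose $V\ni x$ as in Proposition \ref{ray}, with $r_0>R$. By Proposition \ref{radial}, regular slopes do not occur in $\ovr V$. By Lemma \ref{normal}(c), all contact sequences with limit $x$ and direction $\xi$ have slope larger than $\si$.

Apply Lemma \ref{blow} to the constant pair $(x,x^\pi)$. It shows that $x-2\al_j\xi$, whose reflection in $\pi_j$ is $x^\pi$, belongs to $P_j(\ka)$ for some $\ka>0$. Proposition \ref{ray} now gives a nondegenerate segment through $x$, on a ray from $O$, along which $u=u^\pi$ is affine.

The condition $\lam(x',y')\ge\rho$ can be written as
$$|x'-O|^2-|y'-O|^2\ge2\rho\,\big(|x'-y'|-\xi\cdot(x'-y')\big).$$
Let $x'=O+t'n+\zeta'$ and $y'=(O+tn+\zeta)^\pi$, with $\zeta,\zeta'\perp n$. The right-hand side is then $O(|t'-t|^2+|\zeta-\zeta'|^2)$. By \eqref{mirror}, Lemma \ref{segment}(b) applies with $\ka=1/t_0$. It gives $t_0=(N-1)f'(s)$ for all $t_0$ in an interval, which is absurd.
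\end{proof}

\begin{proposition}\label{inside}
In case (ii), let $\al_j,\mu_j$ satisfy \eqref{mu} and let $\ka>0$. Then no contact sequence with limit in $G$ and slope larger than $\si$ satisfies both $\lam(x_j,y_j)\ge\rho-\al_j$ and $u(x_j)-u(y_j)>\ka\mu_j$.
\end{proposition}

\begin{proof}
Suppose that such a sequence exists. Let $x$ be its limit, and let $\pi_j$ be the hyperplane that bisects $x_j$ and $y_j$. Take $V$ as in Proposition \ref{ray}, with $r_0$ small and $\eta<c$. By \eqref{defect}, the points of $\ovr V\cap H_j$ where $u-u^{\pi_j}>\ka\mu_j$ belong to $P_j(\ka)$ for large $j$.

We claim that there are continua in $P_j(\ka/2)\cap\ovr V$ that converge to an $s$-segment joining $\{u=\eta\}$ to a compact subset of $G$ independent of $\eta$.

If $O\notin G$, the segment $[O,x]$ contains a point where $u=c<u(x)$. For small $r_0$, an $s$-segment through $x$ then cannot reach $\pa B(O,r_0)$. The claim follows from Proposition \ref{ray}.

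If $O\in G$, let $\ovr B(O,r_0)\subset G$. By Lemma \ref{path}, there is a path in $\{u-u^{\pi_j}>\ka\mu_j\}\cap H_j$ from $x_j$ to a first point where $u=\eta$. Let $\gamma_j$ be its part after the last visit, if any, to $\ovr B(O,r_0)$. This arc starts in $G$ and crosses $\Ga$. As in the proof of Proposition \ref{ray}, the slopes on $\gamma_j$ converge uniformly to a number $s$, and $s\ge s_0$ by Lemma \ref{normal}(b).

By Proposition \ref{ray}, every point of $\gamma_j$ lies on a continuum in $P_j(\ka/2)\cap\ovr V$ that is within $o(1)$ of an $s$-segment meeting $\pa V$, uniformly on $\gamma_j$. Call the point \emph{outer} if the segment can be chosen to meet $\{u=\eta\}$. Otherwise the segment meets $\pa B(O,r_0)$. The final point of $\gamma_j$ is outer. If the initial point is outer, the claim holds. If not, there are an outer and a non-outer point joined by an arbitrarily short subarc. The union of this subarc with the two continua proves the claim.

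These continua meet $\Ga$. By Lemma \ref{normal}(b), the limit segment passes through a point $g\in\Ga$ in the direction $\nu(g)$. Letting $\eta\to0$, we find $g\in\Ga$ and $t_1>0$ such that $u(g+t\nu(g))$ is affine for $-t_1\le t\le\de$. Its derivative must be $-c/\de$.

So equality holds in \eqref{transl} for the points $g+t\nu(g)$ and $g+(t+\de)\nu(g)$, $-t_1<t<0$. Apply Lemma \ref{segment}(b) to $u-c$ and a translate of $u$. Here $q_t=|\zeta-\zeta'|^2/\de$, so that $\ka=0$, and we obtain $0=1$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{sharp}}\label{s5}

Fix a regular value $s_1\in(\si,s_0)$. By Lemma \ref{regular} and Proposition \ref{strict},
\begin{equation}\label{nos1}
\mbox{no contact sequence has slope }s_1.
\end{equation}

\subsection{The proof of Theorem \ref{main} in case (i)}

Let $z\in\Om\cap H'$ have its reflection in a hyperplane $\pi'$ outside $\Om$, and let $z\in B(g,\de)$ with $g\in G$. Then $g\in H'$, since $g$ is closer to $z$ than to $z^{\pi'}$. Moreover $g^{\pi'}\notin\ovr G$, since $|g^{\pi'}-z^{\pi'}|<\de$.

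By the definition of $\rho$, this situation occurs for hyperplanes whose distance from the origin is arbitrarily close to $\rho$. Move such a hyperplane towards $g$ until the reflection of $g$ lies on $\Ga$. By \eqref{over}, we obtain hyperplanes $\pi_j$ and points $g_j\in G\cap H_j$ with $u(g_j)>c=u^{\pi_j}(g_j)$. By \eqref{mirror}, $\pi_j=\{x\cdot\xi_j=\rho-\al_j\}$ with $0<\al_j\to0$. Let $\xi_j\to\xi$.

Lemma \ref{path} gives a path in $\{u>u^{\pi_j}\}\cap H_j$ from $g_j$ to a point $z_j$ with $z_j^{\pi_j}\notin\Om$. By \eqref{defect}, $z_j\to z\in\pa\Om$. By the first observation, $z$ lies in the closure of a ball contained in $\Om$ and centered in $\ovr H$. Hence $z\ne O$, by Lemma \ref{ballO}.

Fix $0<r_0<\min\{\de,|z-O|\}$ with $r_0\ne d(O)$. Follow the path backwards from $z_j$ to the first point $x_j$ where $u(x_j)=c$ or $|x_j-O|=r_0$. The points of this arc and their reflections satisfy \eqref{contact} with $\ep_j=\sqrt{\al_j}$. At $z_j$ the slope is at least $s_0$, by \eqref{defect} and Lemma \ref{normal}(a). By \eqref{nos1} and continuity, the slope at $x_j$ is at least $s_1$. In case (i), it is therefore regular.

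By Proposition \ref{strict}, $x=\lim x_j$ lies on $\pa\Om$, and so $|x-O|=r_0$. By Lemma \ref{regular}, $B(O,r_0)\subset B(x-\de n,\de)\subset\Om$. Hence $d(O)=r_0$, a contradiction. \qed

\subsection{The proof of Theorem \ref{main} in case (ii)}

We perturb the reflections so as to produce a contact to which Lemma \ref{segment}(a) applies. The perturbation commutes with motion along normal lines, so that a contact on $\pa\Om$ can be moved to $\Ga$.

\medskip
\emph{Step 1: a contact ray.} Let $\pi$ be tangent to $\pa B_\rho$, and let $z\in\pa\Om$ satisfy $z^\pi\notin\Om$ and $g=z-\de\nu(z)\in\ovr H$. Then $\de=d(g)\le d(g^\pi)\le\de$, so that $u(g)=u^\pi(g)$. By Proposition \ref{strict}, $g\in\pi$. Since $g$ has only one nearest boundary point, $z\in\pi$ as well.

If $z\in H$ and $z^\pi\notin\Om$, the condition $g\in\ovr H$ is automatic, because $|g-z^\pi|\ge|g-z|$. Together with Proposition \ref{strict}, this shows that
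\begin{equation}\label{diag}
\mbox{every contact sequence satisfies }\ell_j\to0.
\end{equation}

Let $\al_j\downarrow0$, and let $\mu_j>0$ be the least constant in \eqref{mu}. After decreasing $\al_j$, we may assume that $\mu_j$ is attained on a hyperplane $\pi_j=\{x\cdot\xi_j=\rho-\al_j\}$. Let $\xi_j\to\xi$. Lemma \ref{path} gives $z_j\in H_j$ with $z_j^{\pi_j}\notin\Om$ and $\mu_j/2<u(z_j)\le\mu_j$. Take $g_j\in\Ga$ with $|g_j-z_j|=\de-d(z_j)$. Then $g_j\in H_j$ and
\begin{equation}\label{out}
d(g_j^{\pi_j})\le\de-\mu_j/(2L).
\end{equation}
By the observation above, $z=\lim z_j$ and $g=\lim g_j$ lie on $\pi$. Lemma \ref{ballO}, applied to the interior ball of $G$ at $g$, gives $g\ne O$.

Near $g$, the function $u$ is nonincreasing in all the directions close to $g/|g|$, by \eqref{mirror}. Since $u>c$ in $G$, it follows that $g\cdot\nu(g)>0$, and then that $u\le c$ near $g$ outside $G$. So $(g_j,g_j^{\pi_j})$ is a contact sequence. By Lemma \ref{normal}(b), $g=O+r_0n$ with $n=\nu(g)\perp\xi$ and $r_0>0$. By \eqref{out} and \eqref{defect} for $d$, we have $|g_j-g_j^{\pi_j}|\ge\mu_j/(C\al_j)$.

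Fix $0<r_1<r_0$, $r_2>r_0+\de$ and $\vartheta>0$ such that, for unit vectors $\om$ with $|\om-n|\le\vartheta$,
$$O+r_1\om\in G,\qquad O+r\om\in\Om\ \mbox{ for }r_1\le r\le r_1+\de,\qquad O+r_2\om\notin\ovr\Om.$$

\medskip
\emph{Step 2: perturbed reflections.} On the unit sphere define
$$\Lambda(e)=\rho-\al_j+|e-\xi_j|^2,\qquad\psi(\om)=-1-K_1|\om-n|^2+K_2(\om\cdot\xi)^2,$$
and extend both functions to be homogeneous of degree one. A \emph{configuration} $(e,\om,r,T)$, where $e$ and $\om$ are unit vectors, determines the points
\begin{equation}\label{conf}
x=D\Lambda(e)+r\om,\qquad y=D\Lambda(e)+r\bar\om+T\,D\psi(\bar\om).
\end{equation}
Here $\bar\om=Q\om$ and $Q=\mathrm{Id}-2e\otimes e$. For $T=0$, $y$ is the reflection of $x$ in $\{z\cdot e=\Lambda(e)\}$. Put $\ep_j=\al_j^{1/8}$. A configuration is \emph{admissible} if $x\in\ovr\Om$, $u(x)\ge u(y)$, $T\ge\mu_j/(4L)$, and
\begin{equation}\label{adm}
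\begin{gathered}
T\le K_0\mu_j,\qquad|\om-n|\le\vartheta,\qquad\Lambda(e)\le\rho,\qquad\om\cdot e\ge\mu_j/\sqrt{\al_j},\\
r_1\le r\le r_2,\qquad S_{\ep_j}(x,y)\ge s_1.
\end{gathered}
\end{equation}
The constants $K_0,K_1,K_2\ge1$ are chosen below, and $j$ is then taken large.

Admissible configurations form a compact set. They have $T/\ell=O(\sqrt{\al_j})$, so their pairs satisfy \eqref{contact}. By \eqref{diag}, $\om\cdot e\to0$ uniformly, and hence
$$\psi(\bar\om)=-1-K_1|\om-n|^2+o(1).$$
The configuration with $e=\xi_j$, $x=g_j$ and $T=\mu_j/(4L)$ is admissible. Indeed, $|D\psi(n)|=1$, so $y\notin G$ by \eqref{out} and $u(y)\le c$. The last condition in \eqref{adm} follows from Lemma \ref{normal}(b).

\medskip
\emph{Step 3: the inequalities \eqref{adm} are strict for every admissible configuration.} Put $t=T|\psi(\bar\om)|/4$. By \eqref{dlam}, $\lam(x,y)=\Lambda(e)+(4+o(1))\,rt/\ell$. Every point of $B_+(-t)$ is within distance $t$ of $B_+(0)$. So \eqref{balls} and \eqref{dlam} give
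\begin{equation}\label{room}
\lam(x',y)\ge\Lambda(e)\quad\mbox{for }x'\in B_+(-t).
\end{equation}
By \eqref{defect} and \eqref{mu}, the number $\De=\min\{\mu_j,C(\rho-\Lambda(e))\ell\}$ is a defect of $(x,y)$, and
\begin{equation}\label{small}
v_+(-t)\le u(x)+\De.
\end{equation}

There is a constant $M$, independent of $K_0,K_1,K_2$, such that $t\le M\De$ for large $j$. Otherwise a diagonal choice would give a contact sequence with slope at least $s_1$, satisfying \eqref{small} with $\De\ll t\ll\ell$. By \eqref{low}, $u(x)\ge s_0t/2\gg\De$. Lemma \ref{slope} would then give $v_+(-t)\ge u(x)+(s_1-o(1))t$, against \eqref{small}.

Fix $K_0>8M$ and $K_1>16LM/\vartheta^2$. The bounds $t\le M\De$ and $T\ge\mu_j/(4L)$ exclude equality in the first two conditions of \eqref{adm}. They also exclude it in the third, where it would give $\De=0$, and in the fourth, where it would give $\De=o(\mu_j)$. We have $r<r_2$ because $x\in\ovr\Om$, and $S_{\ep_j}>s_1$ by \eqref{nos1}.

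Suppose that $r=r_1$ for infinitely many $j$. The pairs $(x,y)$ form a contact sequence with limit in $G$ and slope $s\ge s_1$. Apply Lemma \ref{blow} to their bisecting hyperplanes, with $\theta_j\to0$ slowly, and put $t'=\mu_j/(64L)\le t/2$. The lemma and \eqref{onsphere} give points $x'\in B_+(-t)$ with
$$|x'-x|\le C\theta_j^6\ell,\qquad u(x')\ge u(y)+(s-o(1))t'.$$
The spheres that define $S_{\theta_j}$ for $(x',y)$ and for $(x,y)$ differ by $O(\theta_j^6\ell)$. So $(x',y)$ is a contact sequence with the same limit and slope. In view of \eqref{room}, this contradicts Proposition \ref{inside}.

Finally, we fix $K_2$ so large that $\De\psi\ge2$ on the equator $\{|\om|=1,\ \om\cdot\xi=0\}$. This is possible, since the term multiplying $K_2$ has Laplacian $2$ there.

\medskip
\emph{Step 4: derivatives of \eqref{conf}.} We have $e\cdot d(D\Lambda)=0$. The matrix $\Psi=D^2\psi(\bar\om)$ satisfies $\Psi\bar\om=0$. Put $\eta=(dQ)\,\om$. The map $de\mapsto\eta$ is an isomorphism from $e^\perp$ to $\bar\om^\perp$, with $|\eta|\ge2(\om\cdot e)|de|$. Differentiating \eqref{conf}, we get
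\begin{equation}\label{form}
\om\cdot dx-\bar\om\cdot dy=|\psi(\bar\om)|\,dT
\end{equation}
and, when $dT=0$,
$$dy=Q\,dx+r\eta+T\Psi\,d\bar\om,\qquad d\bar\om=Q\,d\om+\eta=\frac1r\,Q\,dx^\perp+O\Big(\frac{|\eta|}\ell\Big).$$
Here $dx^\perp$ is the component of $dx$ orthogonal to $\om$. Since $T/\ell$ is small, each $dx$ determines a unique variation with $dT=0$ and $dy=Q\,dx$. For this variation,
$$\eta=-Tr^{-2}\,\Psi Q\,dx^\perp+O(T^2/\ell)\,|dx^\perp|.$$
In particular, \eqref{conf} is a local diffeomorphism.

Consider a curve with $T$ constant and with $\dot y=Q\dot x$ at the initial point. Differentiating \eqref{form}, we find there
$$q(\dot x):=\om\cdot\ddot x-\bar\om\cdot\ddot y=\dot{\bar\om}\cdot\dot y-\dot\om\cdot\dot x=\eta\cdot\dot y.$$
Hence, near every admissible configuration and for large $j$,
\begin{equation}\label{neg}
q(\om)=0,\qquad\tr\big(q|_{\om^\perp}\big)=-Tr^{-2}\tr\Psi+O(T^2/\ell)<0.
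\end{equation}

\medskip
\emph{Step 5: an interior contact.} Fix a large $j$, and take an admissible configuration for which $T=T_*$ is maximal. By Step 3, all nearby configurations with $T>T_*$ and $x\in\ovr\Om$ satisfy $u(x)<u(y)$. In particular $u(x)=u(y)$ at the maximal one.

We may assume that $x,y\in\Om$. Indeed, suppose that $x\in\pa\Om$, so that $y\notin\Om$. Nearby pairs $(x',y)$ with $T>T_*$ have $x'\notin\ovr\Om$, and nearby pairs $(x,y')$ with $T>T_*$ have $y'\in\Om$. By \eqref{form}, $\om=\nu(x)$, $y\in\pa\Om$ and $\bar\om=\nu(y)$. Now replace $r$ by $r-\de>r_1$. Both points move to $\Ga$. By \eqref{over} and Lemma \ref{normal}(b), the new configuration is admissible, and it has the same $T$.

Let $e_*,\om_*,r_*$ be the other parameters of this configuration. We claim that $u(x)=u(y)$ on a nondegenerate interval of the line $\{(e_*,\om_*,r,T_*)\}$, close to $r_*$.

For small $\ka>0$, replace $\Lambda$ and $\psi$, on the unit sphere, by $\Lambda+\ka|e-e_*|^2$ and $\psi-\ka|\bar\om-\bar\om_*|^2$. Let $\Sigma$ be the hypersurface of pairs then given by \eqref{conf} with $T=T_*$. Put $\varsigma=|e-e_*|+|\bar\om-\bar\om_*|$. This replacement moves $(x,y)$ by $O(\ka\varsigma)$. On the displacement, the left-hand side of \eqref{form} takes the value
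$$\ka\big(2(\om\cdot e)|e-e_*|^2+T_*|\bar\om-\bar\om_*|^2\big).$$
So the original coordinate $T$ exceeds $T_*$ on $\Sigma$, except on the line. Therefore $u(x)-u(y)\le0$ on $\Sigma$ near our pair, and equality can hold only on the line. The computations of Step 4 hold for $\Sigma$ too.

If the claim fails, $u(x)-u(y)$ is negative on the boundary of a small neighborhood of our pair in $\Sigma$. Then $\hat u_k(x)-u_k(y)$ has a local maximum on $\Sigma$ for large $k$. By \eqref{form}, at this point $D\hat u_k(x)=-s\om$ and $Du_k(y)=-s\bar\om$ for some $s$. The cone condition gives $s\ge0$, because $x\cdot\om>0$. Along the curves of Step 4,
$$D^2\hat u_k(x)\,\dot x\cdot\dot x-D^2u_k(y)\,Q\dot x\cdot Q\dot x-s\,q(\dot x)\le0.$$
We sum over $\dot x=\om$ and an orthonormal basis of $\om^\perp$, with the eigenvalues of $D^2F_k(s\om)$ as weights. This gives
$$\frac1k-f_k'(s)\tr\big(q|_{\om^\perp}\big)\le0,$$
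contrary to \eqref{neg}. The claim is proved.

We now have two solutions that agree along a segment, and $u(x)\le u(y)$ for the nearby pairs with $T\ge T_*$. Use the coordinates
$$x=D\Lambda(e_*)+t'\om_*+\zeta',\qquad y=D\Lambda(e_*)+T_*D\psi(\bar\om_*)+t\bar\om_*+Q\zeta,$$
with $\zeta,\zeta'\perp\om_*$ and $Q$ evaluated at $e_*$. By \eqref{form}, the condition $T\ge T_*$ has the form required in Lemma \ref{segment}, with $q_t(\zeta,\zeta)=q(\zeta)$. Part (a) of that lemma contradicts \eqref{neg}. \qed

\subsection{The proof of Theorem \ref{sharp}}\label{ss53}

The mechanism is that of the plastic zone in elastic-plastic torsion, where the solution coincides with the distance function \cite{BS}.

Let $\pa f(s_*)=[a_1,a_2]$, and fix $Na_1<R_1<R_2<Na_2$. For $0<r\le R_2$, let $s(r)\le s_*$ satisfy $r/N\in\pa f(s(r))$. Put $w_i(x)=\int_{|x|}^{R_i}s(r)\,dr$ for $i=1,2$. Since $-x/N\in\pa F(Dw_i)$, each $w_i$ minimizes the functional, for its own boundary values, in every open subset of $B_{R_i}$. Moreover $s(r)=s_*$ for $r>Na_1$.

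Let $\Om$ be an ellipsoid, not a ball, whose radii of curvature lie in $[R_1,R_2]$. At each boundary point it contains a tangent ball of radius $R_1$ and is contained in a tangent ball of radius $R_2$. Fix $M>s_*$, and let $u$ minimize the functional among the $M$-Lipschitz functions that vanish outside $\Om$.

Minimizers in the class of $M$-Lipschitz functions satisfy the comparison principle. Indeed, if $v\le w$ on the boundary, then $\tilde w=\max\{v,w\}$ is a minimizer with the same boundary values as $w$. So $F$ is affine between $D\tilde w$ and $Dw$ almost everywhere. By (h2), $F(D\tilde w)=F(Dw)$ a.e., whence $\int\tilde w=\int w$ and $\tilde w=w$.

Comparison with translates of $w_1$ and $w_2$ gives $0\le u\le s_*d$ in $\Om$, and $u=s_*d$ where $d\le R_1-Na_1$. Comparison with translates of $u$ then shows that $u$ is $s_*$-Lipschitz. The constraint is thus inactive and, by convexity, $u$ solves \eqref{pb}. \qed

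\end{document}
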